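# Canonical flat hom-connections for arbitrary twisted multi-derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeziński, El Kaoutit and Lomp constructed a hom-connection from a *free* twisted multi-derivation. We remove the freeness hypothesis on all skew Calabi–Yau algebras, and on all noetherian AS-Gorenstein Hopf algebras with bijective antipode. In the noetherian case the one-forms need only be finitely generated on the left. Our hom-connection is natural in the calculus, and in the noetherian case it is flat for every extension to higher forms. These statements follow from a theorem about canonical modules of algebras that are finite over a Gorenstein algebra. For algebras finite over their centre we prove converses.

## 1. Introduction

### 1.1 Definitions

We work over a field $k$, and $\otimes=\otimes_k$. We write $\operatorname{Hom}_{A-}$ and $\operatorname{Hom}_{-A}$ for left and right $A$-linear maps.

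A *calculus* on an algebra $A$ is a bimodule $\Omega^1$ with a derivation $d:A\to\Omega^1$. An *extension* of it is a differential graded algebra $\Omega=\bigoplus_{p\ge0}\Omega^p$ that begins with $d:A\to\Omega^1$.

For a right module $M$, put $\mathcal I_p=\operatorname{Hom}_{-A}(\Omega^p,M)$. Here and in all similar situations, $f\eta$ denotes the map $z\mapsto f(\eta z)$. A *hom-connection* on $M$ [B1] is a linear map $\nabla:\mathcal I_1\to M$ such that
$$\nabla(fa)=\nabla(f)a+f(da).$$
It extends to maps $\nabla_p:\mathcal I_{p+1}\to\mathcal I_p$ by
$$(\nabla_pf)(\eta)=\nabla(f\eta)+(-1)^{p+1}f(d\eta).\tag{1}$$
It is *flat* if its curvature $\nabla\circ\nabla_1$ vanishes. In that case $\mathcal I_\bullet$ is the *complex of integral forms*.

A *twisted multi-derivation* consists of an algebra map $\sigma:A\to M_m(A)$ and a linear map $\partial:A\to A^m$ with $\partial(ab)=\partial(a)\sigma(b)+a\partial(b)$. It is the same thing as a calculus with a finite left basis $\omega_1,\dots,\omega_m$, through
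$$\omega_ia=\sum_j\sigma_{ij}(a)\omega_j,\qquad da=\sum_i\partial_i(a)\omega_i .$$
It is *free* if there are algebra maps $\bar\sigma,\hat\sigma:A\to M_m(A)$ with $\bar\sigma=(\sigma^T)^{-1}$ and $\hat\sigma=(\bar\sigma^T)^{-1}$ in $M_m(\operatorname{End}_kA)$. The map $\bar\sigma$ exists exactly when the $\omega_i$ are also a right basis [BEL, Lemma 3.2].

### 1.2 Previous results

The main theorem of Brzeziński, El Kaoutit and Lomp [BEL, Theorem 3.4] says that a free twisted multi-derivation induces a unique hom-connection on $A$ vanishing on the dual basis. Brzeziński [B2, Theorem 2.10] extended the construction to "projectively free" multi-derivations. There $\Omega^1$ is finitely generated projective on both sides, and maps $\bar\sigma,\hat\sigma$ are still required. To my knowledge this is the most general existence theorem of this kind.

These hom-connections need not be flat (Example 5.1). Flatness has been obtained for special calculi, notably from a top-degree volume form [BEL, KL, BS]. Recent work continues one family of algebras at a time; see for example [RR].

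In commutative geometry the canonical module is a right module over the ring of ordinary differential operators. See Manin [M] for the smooth case, and Yekutieli [Y] and Quinlan-Gallego [Q] for singular rings. Lambre and Le Meur [LL] and Le Meur [L] lift Lie–Rinehart actions and Hopf actions to Van den Bergh's dualizing bimodule. These results do not treat arbitrary noncommutative calculi.

### 1.3 New results

A module is $FP_\infty$ if it has a resolution by finitely generated projective modules. We call a bimodule, or a calculus, *left finite* if it is $FP_\infty$ as a left module. Every twisted multi-derivation gives a left finite calculus. Over a left noetherian algebra, left finite just means finitely generated on the left.

**Definition.** An algebra $R$ is *bimodule Gorenstein* of dimension $n$ if:

* **(G1)** $R$ is $FP_\infty$ over $R^e=R\otimes R^{op}$.
* **(G2)** $\operatorname{Ext}^p_{R^e}(R,R\otimes R)$ vanishes for $p\neq n$, and is an invertible bimodule $W$ for $p=n$.
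* **(G3)** There is an integer $c$ such that all injective left and right modules have flat dimension at most $c$.

The inverse $U$ of $W$ is the *dualizing bimodule*.

**Theorem A.** *Let $R$ be bimodule Gorenstein. Let $R\to A$ be an algebra map that makes $A$ an $FP_\infty$ left $R$-module. Put $U_A=\operatorname{Hom}_{-R}(A,U)$, a right $A$-module by $(ua)(b)=u(ab)$. Then every left finite calculus on $A$ has a canonical hom-connection $\nabla$ on $U_A$, with the following properties.*

1. *If $v:\Omega^1\to\Omega'^1$ is a bimodule map of left finite calculi with $vd=d'$, then $\nabla(f\circ v)=\nabla'(f)$.*
2. *If $R$ is left noetherian, then $\nabla$ is flat for every extension. For general $R$, it is flat for every extension with $\Omega^2$ left finite.*
3. *If all $\Omega^p$ are left finite, then the complex of integral forms is a differential graded $\Omega$-bimodule.*

The main case is $A=R$, where $U_A=U$. By Noether normalization, the theorem also applies to every affine algebra that is finite over its centre. For $R=k$ it concerns the linear dual of a finite-dimensional algebra, a case treated in [B1].

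Recall that $A$ is *skew Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules and (G2) holds with $W\cong A_\nu$ for an automorphism $\nu$.

**Corollary.** *Let $A$ be skew Calabi–Yau, or a noetherian AS-Gorenstein Hopf algebra with bijective antipode. Then every twisted multi-derivation, with no condition on $\sigma$, admits a hom-connection on $A$.*

*If $A$ is left noetherian, then every calculus that is finitely generated on the left admits a hom-connection on $A$ that is flat for all extensions simultaneously.*

The Corollary covers matrix algebras, polynomial and Weyl algebras, quantum affine spaces, enveloping algebras of finite-dimensional Lie algebras, $\mathcal O_q(SL_2)$, and all noetherian connected graded Artin–Schelter regular algebras [BZ, RRZ]. No covariance, projectivity or volume form is assumed.

The next theorem describes all hom-connections and decides which are flat.

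**Theorem B.** *Let $A=R$ be bimodule Gorenstein. Suppose that $\Omega^1$ is finitely generated projective on the left and $FP_\infty$ on the right. Then there is a canonical bijection $\theta\mapsto\nabla^\theta$ from $\Omega^1$ to the set of hom-connections on $U$, with $\nabla^0=\nabla$.*

*If $\Omega^2$ satisfies the same two conditions, then $\nabla^\theta$ is flat if and only if $d\theta+\theta^2=0$.*

On the algebras of the Corollary, the hom-connections of [BEL, Theorem 3.4] and [B2, Theorem 2.10] are therefore members of this family.

Theorem A replaces a hypothesis on $\sigma$ by a hypothesis on the algebra, whereas [BEL] allows any algebra. Some such hypothesis is unavoidable. For Cohen–Macaulay algebras finite over their centre we determine it exactly.

**Theorem C.** *Let $A$ be a finitely generated module over a central polynomial subalgebra $P=k[t_1,\dots,t_n]$. Regard $A^\vee=\operatorname{Hom}_P(A,P)$ as a right $A$-module.*

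**(a)** *If $A$ is free over $P$, the following are equivalent.*

1. *Every left finite calculus admits a hom-connection on $A$.*
2. *Every twisted multi-derivation for which $\bar\sigma$ exists admits a hom-connection on $A$.*
3. *$A$ is a direct summand of $(A^\vee)^s$ for some $s$.*

**(b)** *If $A$ is reflexive over $P$, the following are equivalent.*

1. *Every extension of a left finite calculus admits a flat hom-connection on $A$.*
2. *$A\cong A^\vee$ as right $A$-modules.*

For commutative $A$, the module $A^\vee$ is the canonical module. Dualizing over $P$ shows that (a3) says it is projective. So a Cohen–Macaulay affine domain has hom-connections for all twisted multi-derivations if and only if it is Gorenstein. A normal affine domain satisfies (b1) if and only if its canonical class is trivial.

The proof of Theorem A turns right linear maps $N\to U$ into left linear ones by passing through $\operatorname{Ext}^n_{R^e}(N,U\otimes U)$. This uses the method of Van den Bergh's duality theorem [V]. Lauritzen and Thomsen [LT, §4] compare left and right duals in this way for bimodules over division algebras that are finite on both sides. We need a version with finiteness on one side only. We also need its compatibility with tensor products, Proposition 2.4(d), which is the source of flatness.

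## 2. Transposing linear forms

Throughout this section $R$ is bimodule Gorenstein. The letter $L$ denotes a left module and $M$ a right module, so $L\otimes M$ is a bimodule. For a bimodule $N$:

* $\operatorname{Hom}_{-R}(N,M)$ is a right module by $(fr)(x)=f(rx)$;
* $\operatorname{Hom}_{R-}(N,L)$ is a left module by $(rg)(x)=g(xr)$.

Fix a resolution $\varepsilon:Q\to R$ by finitely generated projective bimodules, and put
$$H^p(Y)=H^p\operatorname{Hom}_{R^e}(Q,Y),\qquad T(L,M)=H^n(L\otimes M).$$

### 2.1 The functor $T$

**Lemma 2.1.** *If $L$ or $M$ is flat, then $H^p(L\otimes M)=0$ for $p\ne n$, and the natural map $M\otimes_RW\otimes_RL\to T(L,M)$ is bijective.*

*Proof.* Let $V=\operatorname{Hom}_{R^e}(Q,R\otimes R)$, with its inner bimodule structure. Since each $Q_p$ is finitely generated projective,
$$\operatorname{Hom}_{R^e}(Q,L\otimes M)\cong M\otimes_RV\otimes_RL.$$
By symmetry we may assume that $M$ is flat. It then suffices to prove $H^p(V\otimes_RL)=H^p(V)\otimes_RL$. The right modules $V^p$ and $H^p(V)$ are projective. So it is enough to show that the cocycles $Z^p$ and coboundaries $B^p$ of $V$ are flat right modules.

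First, if a right module $Z$ has finite flat dimension $s$, then $s\le c$. Indeed, $\operatorname{Tor}_s(Z,-)$ is nonzero and left exact, so it is nonzero on some injective module, and (G3) applies.

Now consider the exact sequences
$$0\to B^p\to Z^p\to H^p(V)\to0,\qquad 0\to Z^p\to V^p\to B^{p+1}\to0.$$
Starting from $B^0=0$, they show inductively that all $B^p$ and $Z^p$ have finite flat dimension, hence flat dimension at most $c$. For $i\geq1$ they also give
$$\operatorname{Tor}_i(B^p,-)\cong\operatorname{Tor}_i(Z^p,-)\cong\operatorname{Tor}_{i+1}(B^{p+1},-).$$
Iterating until the index exceeds $c$ shows that these functors vanish. ∎

Choose the isomorphisms $W\otimes_RU\cong R\cong U\otimes_RW$ to form a Morita context, so that the two induced maps $U\otimes_RW\otimes_RU\to U$ agree. The bimodule $U$ is a projective generator on each side. Lemma 2.1 gives identifications
$$T(U,M)=M,\qquad T(L,U)=L.\tag{2}$$
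They are natural in $M$ and $L$, and they agree when $L=M=U$. If $\rho_r:U\to U$ is right multiplication by $r$, then $T(\rho_r,M)$ is right multiplication by $r$ on $M$.

**Lemma 2.2.** *Fix $M$. Let $\Delta_L:T(L,M)\to L$ be $k$-linear maps, natural in $L$. If $\Delta_U=0$, then $\Delta_L=0$ for all $L$.*

*Proof.* By Lemma 2.1 and induction on flat dimension, $H^p(L\otimes M)=0$ for $p>n$ whenever $L$ has finite flat dimension.

For such an $L$, choose an exact sequence $0\to L'\to U^{(S)}\to L\to0$. Then $L'$ also has finite flat dimension, so
$$T(U,M)^{(S)}=T(U^{(S)},M)\longrightarrow T(L,M)$$
is onto. Naturality gives $\Delta_L=0$.

By (G3), this applies to all injective modules. An arbitrary $L$ embeds in an injective module, so naturality gives $\Delta_L=0$ in general. ∎

### 2.2 The comparison maps

All complexes below are concentrated in homological degrees $\geq0$. Call a complex $K$ of left modules *small* if every functor $\operatorname{Ext}^q(K,-)$ commutes with direct sums of modules. An $FP_\infty$ module is small. For bimodules, "small" refers to the left structure.

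Let $N$ be an $R$-$B$-bimodule and $N'$ a left $B$-module. The first-quadrant spectral sequence
$$\operatorname{Ext}^p_B\big(N',\operatorname{Ext}^q_R(N,L)\big)\Rightarrow\operatorname{Ext}^{p+q}_R(N\otimes^{\mathbf L}_BN',L)$$
shows that
$$N\text{ small over }R\text{ and }N'\text{ small over }B\ \Longrightarrow\ N\otimes_B^{\mathbf L}N'\text{ small over }R.\tag{3}$$

For the rest of this section, juxtaposition of bimodules or complexes means $\otimes_R$. Let $K$ be a complex of bimodules, with augmentation $\pi:K\to N=H_0(K)$. Then $QKQ$ is a projective bimodule resolution of $K$. Put
$$E(K;L,M)=H^n\operatorname{Hom}_{R^e}(QKQ,L\otimes M).$$
We define maps
$$T\big(L,\operatorname{Hom}_{-R}(N,M)\big)\xrightarrow{\ \alpha\ }E(K;L,M)\xleftarrow{\ \beta\ }T\big(\operatorname{Hom}_{R-}(N,L),M\big).$$

For a cocycle $\phi:Q_n\to L\otimes\operatorname{Hom}_{-R}(N,M)$, the class $\alpha[\phi]$ is represented by
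$$Q_nK_0Q_0\xrightarrow{\phi\otimes\pi\otimes\varepsilon}L\otimes\operatorname{Hom}_{-R}(N,M)\otimes_RN\xrightarrow{\rm ev}L\otimes M.$$
For a cocycle $\psi:Q_n\to\operatorname{Hom}_{R-}(N,L)\otimes M$, the class $\beta[\psi]$ is represented by
$$Q_0K_0Q_n\xrightarrow{\varepsilon\otimes\pi\otimes\psi}N\otimes_R\operatorname{Hom}_{R-}(N,L)\otimes M\xrightarrow{\rm ev}L\otimes M.$$
Both cochains are zero on the other summands of $(QKQ)_n$. The maps $\alpha$ and $\beta$ are natural in $K$, $L$ and $M$.

**Lemma 2.3.** *Let $K$ be small. Then $\beta$ is bijective in each of the following cases:*

1. *$M$ is flat;*
2. *$K=N$ is concentrated in degree $0$ and $L$ is injective.*

*Proof.* The complex $QK$ is a projective resolution of $K$ as a complex of left modules. Adjunction gives
$$\operatorname{Hom}_{R^e}(QKQ,L\otimes M)=\operatorname{Hom}_{R^e}\big(Q,\operatorname{Hom}_{R-}(QK,L\otimes M)\big).$$
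Since $K$ is small, the natural bimodule map $\operatorname{Ext}^q_R(K,L)\otimes M\to\operatorname{Ext}^q_R(K,L\otimes M)$ is bijective. So this double complex has a first-quadrant spectral sequence with
$$E_2^{pq}=H^p\big(\operatorname{Ext}_R^q(K,L)\otimes M\big).$$
Its edge map from $E_2^{n0}$ is $\beta$. In case 1, only the column $p=n$ can be nonzero, by Lemma 2.1. In case 2, only the row $q=0$ can be nonzero. ∎

In these two cases define
$$t^K_{L,M}=\beta^{-1}\alpha.$$
This is natural in $K$, $L$ and $M$ wherever it is defined. For a small bimodule $N$, the identifications (2) turn $t^N_{U,U}$ into a map
$$\tau_N:\operatorname{Hom}_{-R}(N,U)\to\operatorname{Hom}_{R-}(N,U).$$
We write $[f,x]=\tau_N(f)(x)$.

**Proposition 2.4.** *For small bimodules the following hold.*

* **(a)** *$[fr,x]=[f,x]r$ for $r\in R$.*
* **(b)** *$[f\circ v,x]=[f,v(x)]$ for every bimodule map $v$.*
* **(c)** *For $N=R$, we have $[f,1]=f(1)$.*
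* **(d)** *Let $N\otimes_RN'\to N''$, $x\otimes y\mapsto xy$, be a bimodule map, with $N,N',N''$ small. Then for $f\in\operatorname{Hom}_{-R}(N'',U)$,*
$$[f,xy]=\big[\,z\mapsto[fz,y],\ x\,\big].$$
* **(e)** *If $N$ is also $FP_\infty$ as a right module, then $\tau_N$ is bijective.*

*Proof.* Part (a) is naturality in $L$, applied to $\rho_r$. Part (b) is naturality in $K$. For (e), the left-right mirror of Lemma 2.3(1) shows that $\alpha$ is bijective when $L=U$.

For (c), take $K=R$. Then $\alpha$ and $\beta$ are the pullbacks along $1\otimes\varepsilon$ and $\varepsilon\otimes1:QQ\to Q$. These chain maps both lift the identity of $R$, so they are homotopic. Thus $t^R_{U,U}$ is the identity of $T(U,U)$. Since the two identifications (2) agree there, (c) follows.

It remains to prove (d). Put $M'=\operatorname{Hom}_{-R}(N',U)$. For $y\in N'$, define $\kappa_y:M'\to U$ by $\kappa_y(g)=[g,y]$. This map is right linear by (a).

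*Step 1. For every left module $L$ and every $\xi\in T(L,M')$,*
$$t^{N'}_{L,U}(\xi)(y)=T(L,\kappa_y)(\xi)\quad\text{in }L.\tag{4}$$
Here (2) is used on both sides. Both sides are natural in $L$, and they agree for $L=U$ by the definition of $\kappa_y$. Lemma 2.2, applied to their difference, proves (4).

*Step 2. Moving a class across the two factors in turn.* Choose an embedding $\iota:U\to I$ into an injective left module, and now put $L=\operatorname{Hom}_{R-}(N,I)$. We use the adjunctions
$$\operatorname{Hom}_{-R}(N,M')=\operatorname{Hom}_{-R}(NN',U),\qquad\operatorname{Hom}_{R-}(N',L)=\operatorname{Hom}_{R-}(NN',I).$$
Let $\hat f\in\operatorname{Hom}_{-R}(N,M')$ be the map $z\mapsto fz$. By (2) it is an element of $T(U,\operatorname{Hom}_{-R}(N,M'))$. Define
$$\begin{aligned}
\xi_1&=\iota_*\hat f&&\in T\big(I,\operatorname{Hom}_{-R}(N,M')\big),\\
\xi_2&=t^N_{I,M'}(\xi_1)&&\in T(L,M'),\\
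\xi_3&=t^{N'}_{L,U}(\xi_2)&&\in T\big(\operatorname{Hom}_{R-}(N',L),U\big).
\end{aligned}$$
The class $\xi_2$ exists because $I$ is injective, and $\xi_3$ exists because $U$ is flat.

Let $K=NQN'$. It represents $N\otimes_R^{\mathbf L}N'$, so it is small by (3), and $H_0(K)=NN'$. The complex $QKQ=QNQN'Q$ contains three copies of $Q$.

For $i=1,2,3$, define $c_i\in E(K;I,U)$ as follows. Apply a cocycle representing $\xi_i$ to the $i$-th copy of $Q$, apply $\varepsilon$ to the other two copies, and evaluate on $N$ and $N'$. No signs occur, since only one factor has nonzero degree. By definition $c_1=\alpha(\xi_1)$ and $c_3=\beta(\xi_3)$, where $\alpha$ and $\beta$ are those of $K$.

The cochain map
$$\operatorname{Hom}_{R^e}(QNQ,I\otimes M')\to\operatorname{Hom}_{R^e}(QKQ,I\otimes U),\qquad h\mapsto{\rm ev}\circ(h\otimes1_{N'}\otimes\varepsilon),$$
sends the equality $\alpha(\xi_1)=\beta(\xi_2)$ for $N$ to $c_1=c_2$. The cochain map
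$$\operatorname{Hom}_{R^e}(QN'Q,L\otimes U)\to\operatorname{Hom}_{R^e}(QKQ,I\otimes U),\qquad h\mapsto{\rm ev}\circ(\varepsilon\otimes1_N\otimes h),$$
sends the equality $\alpha(\xi_2)=\beta(\xi_3)$ for $N'$ to $c_2=c_3$.

Hence $c_1=c_3$, that is, $\xi_3=t^K_{I,U}(\xi_1)$. By naturality with respect to the chain map $K\to N''$ and to $\iota$,
$$\xi_3(y)(x)=\iota[f,xy].\tag{5}$$

*Step 3.* By (4), followed by naturality of $t^N$ with respect to $\kappa_y$ and $\iota$,
$$\xi_3(y)=T(L,\kappa_y)\big(t^N_{I,M'}(\iota_*\hat f)\big)=t^N_{I,U}\big(\iota_*(\kappa_y\circ\hat f)\big)=\iota\circ\tau_N(\kappa_y\circ\hat f).$$
Evaluate at $x$ and compare with (5). Since $\iota$ is injective, $[f,xy]=[\kappa_y\circ\hat f,x]$. This is (d). ∎

## 3. Proofs of Theorems A and B

### 3.1 Passing from $R$ to $A$

Let $R\to A$ be as in Theorem A. Call an $A$-bimodule *admissible* if it is small as a left $R$-module. By (3) with $N=B=A$, every left finite $A$-bimodule is admissible.

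Let $N$ be admissible and let $f\in\operatorname{Hom}_{-A}(N,U_A)$. Define $f^\circ\in\operatorname{Hom}_{-R}(N,U)$ by $f^\circ(z)=f(z)(1)$. For $x\in N$ and $a\in A$, put
$$\langle f,x\rangle(a)=[f^\circ a,x].$$
This is right $R$-linear in $a$ by Proposition 2.4(a), so $\langle f,x\rangle\in U_A$. When $A=R$, we have $\langle f,x\rangle=[f,x]$.

**Lemma 3.1.** *For admissible $A$-bimodules:*

* **(C1)** *$\langle fa,x\rangle=\langle f,x\rangle a$ for $a\in A$.*
* **(C2)** *$\langle f\circ v,x\rangle=\langle f,v(x)\rangle$ for every bimodule map $v$.*
* **(C3)** *For $N=A$, we have $\langle f,1\rangle=f(1)$.*
* **(C4)** *$\langle f,xy\rangle=\big\langle z\mapsto\langle fz,y\rangle,\,x\big\rangle$ for every bimodule map $N\otimes_AN'\to N''$.*

*Proof.* Both sides of (C1) take the value $[f^\circ ab,x]$ at $b\in A$. Property (C2) follows from Proposition 2.4(b).

For (C3), apply Proposition 2.4(b) to $R\to A$, and then Proposition 2.4(c). This gives $[f^\circ a,1]=f^\circ(a)=f(1)(a)$.

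For (C4), let $G(z)=\langle fz,y\rangle$. It is right $A$-linear by (C1), and $(G^\circ a)(z)=[(f^\circ a)z,y]$. Proposition 2.4(d) gives $[G^\circ a,x]=[f^\circ a,xy]$, as required. ∎

### 3.2 The hom-connection and its curvature

Let $\Omega$ be any extension of a left finite calculus. One always exists: take $\Omega^{\ge2}=0$.

We use the standard device of making $d$ inner. Let $\widetilde\Omega=\Omega\oplus e\Omega=\Omega\oplus\Omega e$ be the graded algebra obtained by adjoining an element $e$ of degree one with
$$e^2=0,\qquad e\eta-(-1)^p\eta e=d\eta\quad(\eta\in\Omega^p).$$
As a left module, $\widetilde\Omega^p\cong\Omega^p\oplus\Omega^{p-1}$. In particular $J=\widetilde\Omega^1$ is admissible. It depends only on $(\Omega^1,d)$.

Take $M=U_A$. Extend each $f\in\mathcal I_p$ to a right linear map $\tilde f:\widetilde\Omega^p\to U_A$ that vanishes on $e\Omega^{p-1}$. For $\theta\in\Omega^1$, define
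$$\nabla^\theta f=\langle\tilde f,\,e+\theta\rangle\quad(f\in\mathcal I_1),\qquad\nabla=\nabla^0.$$
By (C2),
$$\nabla^\theta f=\nabla f+\langle f,\theta\rangle.\tag{6}$$

Let $h:J\to U_A$ be right linear, and let $h_0=h|_{\Omega^1}$. Then $h-\tilde h_0$ factors through the bimodule map $J\to J/\Omega^1=A$, which sends both $e$ and $e+\theta$ to $1$. By (C2) and (C3),
$$\langle h,e+\theta\rangle=\nabla^\theta(h_0)+h(e).$$
Apply this to $h=\tilde f\eta$, with $f\in\mathcal I_{p+1}$ and $\eta\in\Omega^p$. Since $\eta e=(-1)^p(e\eta-d\eta)$, we obtain
$$\langle\tilde f\eta,e+\theta\rangle=\nabla^\theta(f\eta)+(-1)^{p+1}f(d\eta).\tag{7}$$
For $p=0$, property (C1) turns (7) into $\nabla^\theta(f)a=\nabla^\theta(fa)-f(da)$. So $\nabla^\theta$ is a hom-connection.

Comparing (7) with (1) gives
$$\widetilde{\nabla^\theta_pf}\,(z)=\langle\tilde fz,e+\theta\rangle\qquad(z\in\widetilde\Omega^p).\tag{8}$$
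Indeed, this is (7) when $z\in\Omega^p$. Both sides vanish when $z\in e\Omega^{p-1}$, because $e\Omega$ is a right ideal of $\widetilde\Omega$.

Suppose that $J\cdot J$ lies in an admissible sub-bimodule $N''\subseteq\widetilde\Omega^2$. Then (8) and (C4) give, for $f\in\mathcal I_2$,
$$\nabla^\theta\nabla^\theta_1f=\big\langle z\mapsto\langle\tilde fz,e+\theta\rangle,\ e+\theta\big\rangle=\big\langle\tilde f|_{N''},(e+\theta)^2\big\rangle=\big\langle\tilde f|_{N''},\,d\theta+\theta^2\big\rangle.\tag{9}$$

### 3.3 Proof of Theorem A

The hom-connection $\nabla$ has just been constructed.

(1) The map $v$ extends to a bimodule map $J\to J'$ with $e\mapsto e$. Now apply (C2).

(2) If $\Omega^2$ is left finite, take $N''=\widetilde\Omega^2$.

If $R$ is left noetherian, take $N''=J\cdot J$. Writing $J=\sum_iAx_i$ as a finite sum, we have $J\cdot J=\sum_jJx_j=\sum_{i,j}Ax_ix_j$. This is finitely generated over $A$, hence over $R$, and so it is admissible.

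In both cases, (9) with $\theta=0$ shows that $\nabla$ is flat.

(3) All $\widetilde\Omega^p$ are now admissible. The formula
$$(\eta\cdot h)(z)=\langle hz,\eta\rangle$$
defines a left action of $\widetilde\Omega$ on $\bigoplus_p\operatorname{Hom}_{-A}(\widetilde\Omega^p,U_A)$, where $\eta\cdot h=0$ if the degree of $\eta$ exceeds that of $h$. The action is unital by (C3) and associative by (C4).

The same formula defines a left action of $\Omega$ on $\mathcal I_\bullet$. It commutes with the right action, since $\eta\cdot(f\zeta)$ and $(\eta\cdot f)\zeta$ both send $z$ to $\langle f\zeta z,\eta\rangle$.

Write $\nabla$ for all the maps $\nabla_p$. For $\eta\in\Omega^q$ we have $\eta\cdot\tilde f=\widetilde{\eta\cdot f}$ by (C2), and $e\cdot\tilde f=\widetilde{\nabla f}$ by (8). The defining relations of $\widetilde\Omega$ therefore give $\nabla^2=0$ and
$$\nabla(\eta\cdot f)=d\eta\cdot f+(-1)^q\eta\cdot\nabla f.$$
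For $f\in\mathcal I_p$, formula (1) and the Leibniz rule for $d$ give
$$\nabla(f\eta)=(\nabla f)\eta+(-1)^{p+1}f\,d\eta.$$
These are the axioms of a differential graded bimodule, with $\mathcal I_p$ placed in degree $1-p$. ∎

### 3.4 Proof of the Corollary

A skew Calabi–Yau algebra satisfies (G1) and (G2) by definition. It has finite left and right global dimension, so it satisfies (G3).

Let $A$ be a noetherian AS-Gorenstein Hopf algebra with bijective antipode. Brown and Zhang [BZ, §4.5] prove (G2), with $W\cong A_\nu$ for an automorphism $\nu$.

They also show [BZ, §2] that $A^e$ is free over $A$ through $a\mapsto a_{(1)}\otimes S(a_{(2)})$, and that $A^e\otimes_Ak\cong A$. Inducing a resolution of $k$ by finitely generated free modules gives (G1).

Finally, $A$ has finite injective dimension on both sides. For $M$ finitely generated and $I$ injective,
$$\operatorname{Tor}_i(M,I)\cong\operatorname{Hom}_{A-}\big(\operatorname{Ext}^i_{-A}(M,A),I\big).$$
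This and its mirror image give (G3).

In both cases $U\cong A$ as a right module. A hom-connection involves only the right module structure of its target. So Theorem A with $R=A$ proves the Corollary. ∎

### 3.5 Proof of Theorem B

Let $N$ be a bimodule that is finitely generated projective on the left and $FP_\infty$ on the right. Give $\operatorname{Hom}_{R-}(N,U)$ the right action coming from $U$. The evaluation map
$$N\to\operatorname{Hom}_{-R}\big(\operatorname{Hom}_{R-}(N,U),U\big)$$
is bijective. Indeed, it is natural in the left module $N$, and for $N=R$ it is the isomorphism $R\cong\operatorname{End}_{-R}(U)$. By Proposition 2.4(a) and (e), the map
$$N\to\operatorname{Hom}_{-R}\big(\operatorname{Hom}_{-R}(N,U),U\big),\qquad x\mapsto\langle-,x\rangle,\tag{10}$$
is therefore bijective.

The hom-connections on $U$ are exactly the sums of $\nabla$ and a right linear map $\mathcal I_1\to U$. The first assertion thus follows from (6) and from (10) with $N=\Omega^1$.

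For the second assertion, take $N''=\widetilde\Omega^2$ in (9). By (C2), the curvature of $\nabla^\theta$ is $f\mapsto\langle f,d\theta+\theta^2\rangle$. By (10) with $N=\Omega^2$, it vanishes if and only if $d\theta+\theta^2=0$. ∎

## 4. Proof of Theorem C

The polynomial ring $P$ is noetherian and bimodule Gorenstein, with $U\cong P$. Theorem A with $R=P$ gives a hom-connection on $A^\vee$ for every left finite calculus, and it is flat for every extension. This proves (b2)⇒(b1).

Finite direct sums and direct summands of modules with a hom-connection again have one [BEL, Proposition 2.3]. Hence (a3)⇒(a1). The implication (a1)⇒(a2) is trivial.

For the converses we use a single calculus:
$$\Omega^1=\ker(A\otimes_PA\to A),\qquad da=1\otimes a-a\otimes1.$$
We extend it to the tensor algebra $\Omega=T_A(\Omega^1)$, the universal differential graded algebra relative to $P$. With $\bar A=A/P$, there are the standard isomorphisms
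$$A\otimes_P\bar A\cong\Omega^1\cong\bar A\otimes_PA,\qquad\Omega^2\cong\bar A\otimes_P\bar A\otimes_PA,\tag{11}$$
given by $a\,db$, $(da)b$ and $(da\,db)c$ respectively. In particular $\Omega^1$ is left finite. The argument below is a relative form of the contramodule description of hom-connections in [B1].

Let $\nabla$ be a hom-connection on a right module $M$ for this calculus. For $h\in\operatorname{Hom}_P(A,M)$, let $f_h$ be the restriction to $\Omega^1$ of the map $a\otimes b\mapsto h(a)b$. Thus $f_h(da)=h(1)a-h(a)$ and $f_{hc}=f_hc$. Put
$$\gamma(h)=\nabla(f_h)+h(1).$$
The Leibniz rule gives the first identity below, and the second holds because $f_h=0$ in that case:
$$\gamma(hc)=\gamma(h)c,\qquad\gamma(a\mapsto ua)=u\qquad(c\in A,\ u\in M).\tag{12}$$
So $M$ is a direct summand of the right $A$-module $\operatorname{Hom}_P(A,M)$.

**(a2)⇒(a3).** We may assume $A\neq P$. The element $1$ is nonzero in every fibre of the free $P$-module $A$. Hence $\bar A$ is projective, and it is free by the Quillen–Suslin theorem.

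Let $\bar a_1,\dots,\bar a_m$ be a basis of $\bar A$. By (11), the elements $da_i$ form both a left basis and a right basis of $\Omega^1$. So this calculus comes from a twisted multi-derivation for which $\bar\sigma$ exists. By (a2) and (12), $A$ is a direct summand of $\operatorname{Hom}_P(A,A)\cong(A^\vee)^{m+1}$.

**(b1)⇒(b2).** Let $\nabla$ be a flat hom-connection on $M=A$. Write $\gamma_a$ for $\gamma$ applied in the variable $a$. We claim that
$$\gamma_a\gamma_b\,g(a,b)=0\tag{13}$$
for every $P$-bilinear map $g:A\times A\to M$ with $g(a,1)=0$ for all $a$.

Suppose first that also $g(1,b)=0$ for all $b$. By (11), there is $f\in\mathcal I_2$ with $f(da\,db)=g(a,b)$. The definition of $\gamma$ gives
$$\gamma_b\,g(a,b)=-\nabla(f\,da)=-(\nabla_1f)(da).$$
Applying $\gamma_a$ gives $\nabla\nabla_1f$, which is zero.

In general, put $h=g(1,-)$ and $g'(a,b)=h(ab)-h(a)b$. Then $g-g'$ vanishes when either argument is $1$, so the first case applies to it. By (12),
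$$\gamma_a\gamma_b\,g'(a,b)=\gamma_a\big(\gamma(h)a-h(a)\big)=0.$$
This proves (13).

Let $\mathcal E=\operatorname{End}_P(A)$. For $u\in M$ and $S\in\mathcal E$, define $u\cdot S=\gamma_a(uS(a))$. By (12) and (13),
$$(u\cdot S)\cdot S'-u\cdot(SS')=\gamma_a\gamma_b\Big(uS\big(S'(a)b\big)-uS\big(S'(a)\big)b\Big)=0.$$
Also, by (12), the operator of left multiplication by $c\in A$ acts as $u\mapsto uc$. So $M$ is a right $\mathcal E$-module, and this structure extends its $A$-module structure.

Put $Z=M\otimes_{\mathcal E}A$, a finitely generated $P$-module. Consider the right $A$-linear map
$$M\to\operatorname{Hom}_P(A,Z),\qquad u\mapsto(a\mapsto u\otimes a).$$
Let $\mathfrak p\subset P$ be a prime of height at most one. Then $A_{\mathfrak p}$ is free over $P_{\mathfrak p}$, of some rank $r\geq1$. By Morita equivalence between $\mathcal E_{\mathfrak p}$ and $P_{\mathfrak p}$, the displayed map is bijective at $\mathfrak p$. Thus $P_{\mathfrak p}^r\cong M_{\mathfrak p}\cong Z_{\mathfrak p}^r$, and so $Z_{\mathfrak p}$ is free of rank one.

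The double $P$-dual $Z^{\vee\vee}$ is therefore reflexive of rank one. Since $P$ is factorial, $Z^{\vee\vee}\cong P$. The induced right $A$-linear map
$$A=M\to\operatorname{Hom}_P(A,Z^{\vee\vee})\cong A^\vee$$
is a map of reflexive $P$-modules that is bijective at every prime of height at most one. Hence it is bijective. ∎

## 5. Examples

**5.1. The hom-connection of [BEL] need not be flat.** Let $A=k[x,y]$, with $\operatorname{char}k\neq2$. Take $\sigma(a)=\operatorname{diag}(a,a)$, $\partial_1=\partial_x$ and $\partial_2=\partial_y+x^2\partial_x$. This multi-derivation is free. Its calculus is the Kähler calculus, with $\omega_1=dx-x^2dy$ and $\omega_2=dy$. The hom-connection of [BEL] is
$$f\mapsto\sum_i\partial_if(\omega_i)=\partial_xf(dx)+\partial_yf(dy)-2xf(dy).$$
Use the de Rham complex as the extension, and let $f(dx\,dy)=1$. Then $(\nabla_1f)(dx)=-2x$ and $(\nabla_1f)(dy)=0$, so the curvature sends $f$ to $-2$. Thus the flatness in Theorem A does not follow from [BEL] even for free multi-derivations.

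**5.2. Finiteness is needed on the left.** Let $A=k[x]$. Let $\Omega^1=\eta A$ be free of rank one on the right, with
$$a\eta=\eta\,a(0),\qquad da=\eta\,\frac{a-a(0)}{x}.$$
If $f(\eta)=1$, then $fx=0$. A hom-connection on $A$ would give $0=\nabla(f)x+1$, which is impossible. So "left finite" in Theorem A can neither be dropped nor be replaced by "right finite".

**5.3. On a general algebra, $\hat\sigma$ cannot be dropped.** The domain $A=k[t^3,t^4,t^5]$ is free over $P=k[t^3]$ with basis $1,t^4,t^5$, and it is not Gorenstein. By Section 4, the calculus $\ker(A\otimes_PA\to A)$ has $d(t^4),d(t^5)$ as both a left and a right basis, yet it admits no hom-connection on $A$. Theorem A still provides a flat hom-connection on the canonical module of $A$.
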